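\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\vf}{\varphi}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\title[Whittaker modules over gap-$p$ Virasoro algebras]{Whittaker modules over gap-$p$ Virasoro algebras:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu, Chen and Tan stated an irreducibility criterion and a structure theorem for Whittaker modules over the gap-$p$ Virasoro algebra. One case of their criterion is false: the universal Whittaker module is reducible whenever at least two of the $p-1$ levels vanish. We give a short proof of the whole theorem, with this case corrected, using only the Poincar\'e--Birkhoff--Witt (PBW) theorem. For a suitable filtration, the Whittaker subalgebra acts on the associated graded space by partial derivatives. Irreducibility then becomes a question of linear algebra.
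\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Fix integers $p\ge2$ and $m\ge1$. The \emph{gap-$p$ Virasoro algebra} $\g$ has a basis consisting of $L_n$ and $I_n^i$ ($n\in\Z$, $0<i<p$), and central elements $C_0,\dots,C_{\lfloor p/2\rfloor}$. With the convention $C_i=C_{p-i}$ for $0<i<p$, its brackets are
\begin{gather*}
[L_s,L_t]=(s-t)L_{s+t}+\delta_{s+t,0}\tfrac{s^3-s}{12}C_0,\qquad
[L_s,I_t^i]=-\bigl(t+\tfrac ip\bigr)I_{s+t}^i,\\
[I_s^i,I_t^j]=\bigl(s+\tfrac ip\bigr)\delta_{i+j,p}\,\delta_{s+t+1,0}\,C_i .
\end{gather*}
Let $\fb$ be the subalgebra spanned by the $L_n$ with $n\ge m$, the $I_n^i$ with $n\ge0$, and all the $C_i$. Let $\vf:\fb\to\C$ be a character, that is, a Lie algebra homomorphism. The brackets $[L_{n-m},L_m]$ and $[L_n,I_0^i]$ show that
\begin{equation}\label{eq:vanish}
\vf(L_n)=0\quad(n>2m),\qquad \vf(I_n^i)=0\quad(n\ge m).
\end{equation}
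A \emph{Whittaker module of type $\vf$} is a module generated by a vector $v$ with $xv=\vf(x)v$ for all $x\in\fb$. The universal one is $M=U(\g)\otimes_{U(\fb)}\C v$. For $0<i<p$ put
\[
l_i=\vf(C_i),\qquad a_i=\vf(I_{m-1}^i),\qquad J=\{i: l_i\ne0\},\qquad J^c=\{i:l_i=0\}.
\]
The $l_i$ are the \emph{levels}. Both $J$ and $J^c$ are stable under $i\mapsto p-i$.

The notation of this paragraph is needed only for part (3) of the theorem. Let $\h_J$ be spanned by the $I_n^j,C_j$ with $j\in J$. Let $\g_{J^c}$ be spanned by the remaining basis vectors of $\g$. Put $R=\{n+\frac jp:n\in\Z,\ j\in J\}$, and for $r=n+\frac jp\in R$ write $I_r=I_n^j$ and $l_r=l_j$. Let $F$ be the $\h_J$-module induced from the restriction of $\vf$ to $\fb\cap\h_J$. The Sugawara operators are
\begin{equation}\label{eq:S}
S_n=\sum_{r\in R}\frac{\no{I_rI_{n-r}}}{2l_r}+\delta_{n,0}\,h,\qquad h=\sum_{j\in J}\frac{j(p-j)}{4p^2},
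\end{equation}
where the colons put the factor with the larger index on the right. We make $F$ a $\g$-module by letting $L_n$ act as $S_n$, $C_0$ as $|J|$, and $I_n^i,C_i$ ($i\in J^c$) as zero (Lemma~\ref{lem:sug} below). We make any $\g_{J^c}$-module a $\g$-module by letting the ideal $\h_J$ act as zero. Finally, let $\psi$ be the character of $\fb\cap\g_{J^c}$ that agrees with $\vf$ on basis vectors, except that
\[
\psi(C_0)=\vf(C_0)-|J|,\qquad
\psi(L_n)=\vf(L_n)-\sum_{r\in R,\ 0<r<n}\frac{\vf(I_r)\vf(I_{n-r})}{2l_r}\quad(n\ge m).
\]

\begin{theorem}\label{thm}
\leavevmode
\begin{enumerate}
\item Suppose that all $l_i$ are nonzero, and put
\[
\Delta=\vf(L_{2m-1})-\sum_{i=1}^{p-1}\frac{a_ia_{p-i}}{2l_i}.
\]
Then $M$ is irreducible if and only if $(\vf(L_{2m}),\Delta)\ne(0,0)$.
\item Suppose that some $l_i$ is zero. Then $M$ is irreducible if and only if $p$ is even, $J^c=\{p/2\}$ and $a_{p/2}\neq0$.
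\item Every irreducible Whittaker module of type $\vf$ is isomorphic to $F\otimes W$, where $W$ is an irreducible quotient of the $\g_{J^c}$-module induced from $\psi$.
\end{enumerate}
\end{theorem}

\subsection*{The correction}
Parts (1) and (3) are parts (1) and (3) of the main theorem of Xu, Chen and Tan \cite[Theorem 3.13]{XCT}. Their part (2) says that, when $J^c\neq\emptyset$, the module $M$ is irreducible if and only if $a_i\ne0$ for all $i\in J^c$. This agrees with our part (2) when $|J^c|=1$. \emph{Its ``if'' direction is false whenever $|J^c|\ge2$.} Theorem~\ref{thm} contains every other assertion of their theorem and disproves this one.

The obstruction is elementary. Suppose that $y\in\g\setminus\fb$ satisfies
\begin{equation}\label{eq:ext}
[\fb,y]\subseteq\fb\qquad\text{and}\qquad\vf([\fb,y])=0.
\end{equation}
Then $\vf$ extends to a character of the subalgebra $\fb\oplus\C y$ that vanishes on $y$. The module induced from this character is a nonzero quotient of $M$ in which the nonzero vector $yv$ becomes zero. So \emph{\eqref{eq:ext} implies that $M$ is reducible.}

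For example, take $p=3$ and $m=1$. Let $\vf(I_0^1)=\vf(I_0^2)=1$, and let $\vf$ vanish on the other basis vectors of $\fb$. The criterion of \cite{XCT} says that $M$ is irreducible. But for $y=I_{-1}^1-2I_{-1}^2$ the brackets $[I_n^i,y]$ are central, and
\[
[L_n,y]=\tfrac23\bigl(I_{n-1}^1-I_{n-1}^2\bigr).
\]
Hence \eqref{eq:ext} holds and $M$ is reducible. The error enters \cite{XCT} through its Lemma 3.10, which is taken from \cite[Theorem 3.4]{GX}. The leading term computation in \cite[Lemma 3.3(2)]{GX} overlooks that contributions from different superscripts $i$ can cancel, as they do in $L_1yv=0$ here.

\subsection*{Previous work and what is new}
For the Virasoro algebra, the irreducibility criterion is due to L\"u, Guo and Zhao \cite[Theorem 7]{LGZ}, extending work of Ondrus and Wiesner \cite{OW}. The case $p=2$, which the correction does not affect, was treated by Gao, Ma and Zhao \cite{GMZ}. Cheng, Gao, Liu, Zhao and Zhao \cite{CGLZZ} gave a general criterion in terms of the form $\vf([\cdot,\cdot])$ for modules induced from an \emph{ideal}. It does not apply to $\fb$, which is not an ideal.

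The only argument we know for general $p$ and arbitrary levels is that of \cite{XCT}. It first factors $M$ by the Sugawara construction and describes the submodules of the tensor product by the density theorem. It then quotes the irreducibility theorems of \cite{LGZ} and \cite{GX}. To apply the latter, it also needs an inner automorphism and an induction in stages with a monomial order.

Besides the correction, what is new here is the proof of (1) and (2). All of the steps just listed are replaced by Lemma~\ref{lem:key} and a computation of a few brackets. No earlier irreducibility theorem is used, and neither is the Sugawara construction: $\Delta$ appears when a linear system is solved. Part (3) is proved independently, without the density theorem.

Weighted filtrations are classical in Whittaker theory (the Kazhdan filtration; see \cite{Ko,GG}), and shifted degrees have been used for Virasoro Whittaker modules \cite{Na,FL}. The point of our weights is that every bracket \emph{strictly} lowers weight, so that only its scalar part survives. For (3) we use the classical twisted Sugawara construction \cite{FLM} and the coset trick \cite{GKO}, and we include the proofs.

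\section{An irreducibility lemma}

In this section $\g$ is any complex Lie algebra, and $\vf$ is a character of a subalgebra $\fb$. Let $Y\sqcup X\sqcup K$ be a basis of $\g$ such that $X\sqcup K$ is a basis of $\fb$ and $K$ is central in $\g$. Call the elements of $X\cup Y$ \emph{letters}. Extend $\vf$ linearly to $\g$ by $\vf(Y)=0$, and put $\pr u{u'}=\vf([u,u'])$.

\begin{lemma}\label{lem:key}
Suppose that each letter $u$ has a real weight $\wt u$, with $\wt y\ge0$ for $y\in Y$, and that the following conditions hold.
\begin{enumerate}
\item[(a)] For letters $u,u'$, the bracket $[u,u']$ is a linear combination of elements of $K$ and letters of weight less than $\wt u+\wt u'$.
\item[(b)] For letters $u,u'$ with $\wt u+\wt u'<0$, we have $\pr u{u'}=0$.
\item[(c)] If $y$ is a nonzero linear combination of letters in $Y$ of the same weight $d$, then $\pr xy\ne0$ for some $x\in X$ of weight $-d$.
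\end{enumerate}
Then the module $M=U(\g)\otimes_{U(\fb)}\C v$ induced from $\vf$ is irreducible.
\end{lemma}

\begin{proof}
For $u\in\g$ let $\bar u$ be the operator $u-\vf(u)$ on $M$. Then $\bar u=0$ for $u\in K$, $\bar xv=0$ for $x\in X$, and
\begin{equation}\label{eq:comm}
[\bar u,\bar u']=\overline{[u,u']}+\pr u{u'}.
\end{equation}
A \emph{word} is an expression $\bar u_1\cdots\bar u_nv$ in which the $u_j$ are letters. Its weight is $\sum\wt u_j$. Let $M_{\le d}$ and $M_{<d}$ be the spans of the words of weight $\le d$ and $<d$ respectively.

By \eqref{eq:comm}, (a) and (b), swapping two adjacent letters changes a word of weight $d$ by a combination of shorter words of weight $\le d$. Order $Y$ in any way. If a word contains a letter of $X$, move that letter to the right end, where it kills $v$. Otherwise, sort the letters. By induction on length, $M_{\le d}$ is spanned by the ordered words in $Y$ of weight $\le d$. By the PBW theorem, the ordered words in $Y$ form a basis of $M$. Hence $M_{<0}=0$, and this basis identifies the vector space
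\[
\gr M=\bigoplus_d M_{\le d}/M_{<d}
\]
with the polynomial ring $\C[Y]$.

For $x\in X$, the operator $\bar x$ adds $\wt x$ to the weight of every word, so it acts on $\gr M$. To find this action, move $\bar x$ through an ordered word $y_1\cdots y_nv$ of weight $d$ using \eqref{eq:comm}, and discard terms of weight less than $d+\wt x$. By (a), all terms containing $\overline{[x,y_j]}$ are discarded. The term with coefficient $\pr x{y_j}$ has weight $d-\wt y_j$. It is discarded if $\wt x+\wt y_j>0$, and it is zero by (b) if $\wt x+\wt y_j<0$. So $\bar x$ acts on $\C[Y]$ as
\[
D_x=\sum_{y\in Y,\ \wt y=-\wt x}\pr xy\,\frac{\partial}{\partial y}.
\]

Let $N\ne0$ be a submodule of $M$. Then $\gr N$, the span of the top weight parts of the vectors in $N$, is nonzero and stable under all $D_x$. Choose $0\ne f\in\gr N$ of least ordinary polynomial degree. Then $D_xf=0$ for all $x\in X$. By (c), the only solution of this linear system is $\partial f/\partial y=0$ for all $y\in Y$. Thus $f$ is constant and $1\in\gr N$. Since $M_{<0}=0$, this means that $v\in N$. So $N=M$.
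\end{proof}

\section{Proof of parts (1) and (2)}

We return to the gap-$p$ algebra. Let $K$ consist of the $C_i$, and let
\[
Y=\{L_n:n<m\}\cup\{I_n^i:n<0\},\qquad X=\{L_n:n\ge m\}\cup\{I_n^i:n\ge0\}.
\]
One computation serves both directions. For an integer $k\ge0$ and scalars $c,c_i$, put
\begin{equation}\label{eq:y}
y=c\,L_{m-1-k}+\sum_{i=1}^{p-1}c_i\,I_{-1-k}^{p-i}.
\end{equation}
The defining brackets give
\begin{align}
\pr{I_k^i}y&=\bigl(k+\tfrac ip\bigr)(a_ic+l_ic_i),\label{eq:I}\\
\pr{L_{m+k}}y&=(2k+1)\vf(L_{2m-1})\,c+\sum_{i=1}^{p-1}\bigl(k+\tfrac ip\bigr)a_{p-i}c_i.\label{eq:L}
\end{align}
If all $l_i$ are nonzero, then \eqref{eq:I} vanishes for all $i$ exactly when $c_i=-a_ic/l_i$ for all $i$. Substitute this in \eqref{eq:L} and average the terms for $i$ and $p-i$. Since $l_i=l_{p-i}$, we get
\begin{equation}\label{eq:Delta}
\pr{L_{m+k}}y=(2k+1)\,c\,\Delta .
\end{equation}

\subsection*{The conditions are necessary}
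Take $y$ as in \eqref{eq:y} with $k=0$. Then $[\fb,y]\subseteq\fb$, because $m\ge1$. By \eqref{eq:vanish}, the only basis vectors of $\fb$ that can pair nontrivially with $y$ are the $I_0^i$, $L_m$ and $L_{m+1}$. Moreover $\pr{L_{m+1}}y=2c\,\vf(L_{2m})$. By \eqref{eq:ext}, $M$ is reducible if these pairings vanish for some $y\neq0$.

If the condition in (1) fails, take $c=1$ and $c_i=-a_i/l_i$, and use \eqref{eq:Delta}.

If the condition in (2) fails, take $c=0$ and $c_i=0$ for $i\in J$. Only one equation remains:
\[
\sum_{i\in J^c}i\,a_{p-i}\,c_i=0.
\]
If $|J^c|\ge2$, it has a nonzero solution. If $|J^c|=1$, then $J^c=\{p/2\}$ by symmetry. Then $a_{p/2}=0$, and again there is a nonzero solution.

\subsection*{The conditions are sufficient}
There are three cases, and in each we choose a number $\alpha$:
\[
\begin{array}{lll}
\text{A:}& J^c=\emptyset,\quad \vf(L_{2m})=0,\quad\Delta\ne0; &\quad\alpha=m-\frac12.\\[2pt]
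\text{B:}& J^c=\emptyset,\quad \vf(L_{2m})\ne0; &\quad\alpha=m.\\[2pt]
\text{C:}& J^c=\{q\},\quad q=p/2,\quad a_q\ne0; &\quad\alpha=m.
\end{array}
\]
We apply Lemma~\ref{lem:key} with the weights
\[
\wt L_n=\alpha-n,\qquad \wt I_n^i=-n-\beta_i,\qquad\text{where }
\beta_i=\begin{cases}\frac12,&i\in J,\\ 1,&i\in J^c.\end{cases}
\]
They are nonnegative on $Y$.

\emph{Condition} (a). A letter occurring in $[u,u']$ has weight $\wt u+\wt u'-\alpha$, and $\alpha>0$.

\emph{Condition} (b). Consider a pair of letters of negative total weight. For $L_s,L_t$ this means $s+t>2\alpha$. Then there is no central term, and $\vf(L_{s+t})=0$ by \eqref{eq:vanish} and the choice of $\alpha$. For $L_s,I_t^i$ it means $s+t>\alpha-\beta_i\ge m-1$, so $\vf(I_{s+t}^i)=0$. For $I_s^i,I_t^j$ it means $s+t>-\beta_i-\beta_j$. If $i,j\in J$, then $s+t>-1$ and the bracket is zero. If $i$ or $j$ lies in $J^c$, the pairing is zero because the level is zero.

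\emph{Condition} (c) \emph{in case} A. The letters in $Y$ have weights $k+\frac12$ with $k\ge0$, and the combinations of weight $k+\frac12$ are the elements \eqref{eq:y}. The letters $I_k^i$ and $L_{m+k}$ have the opposite weight. If they all pair to zero with $y$, then $c_i=-a_ic/l_i$, and $c=0$ by \eqref{eq:Delta}. So $y=0$.

\emph{Condition} (c) \emph{in cases} B \emph{and} C. The letters in $Y$ of weight $k+\frac12$ are the $I_{-1-k}^{p-j}$ with $j\in J$. They pair nondegenerately with the $I_k^i$, $i\in J$, since
\[
\pr{I_k^i}{I_{-1-k}^{p-j}}=\delta_{ij}\bigl(k+\tfrac ip\bigr)l_i.
\]
It remains to treat the integer weights $k\ge0$. In case B the only letter in $Y$ of weight $k$ is $L_{m-k}$, with $k\ge1$, and
\[
\pr{L_{m+k}}{L_{m-k}}=2k\,\vf(L_{2m})\ne0.
\]
In case C a nonzero combination of weight $k$ is $y=cL_{m-k}+c'I_{-1-k}^q$, where $c=0$ if $k=0$. If $c\ne0$, then $I_{k-1}^q\in X$ and
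\[
\pr{I_{k-1}^q}y=\bigl(k-\tfrac12\bigr)a_qc\ne0.
\]
If $c=0$, then $\pr{L_{m+k}}y=(k+\frac12)a_qc'\ne0$. Both $I_{k-1}^q$ and $L_{m+k}$ have weight $-k$.

So $M$ is irreducible in all three cases. This proves (1) and (2). \qed

\section{Proof of part (3)}

Call an $\h_J$-module \emph{smooth} if each $C_j$ acts as $l_j$ and each vector is killed by $I_r$ for all large $r$. On each vector of such a module the sum \eqref{eq:S} is finite. The following computation is classical.

\begin{lemma}\label{lem:sug}
On a smooth $\h_J$-module,
\[
[S_s,I_r]=-rI_{s+r},\qquad [S_s,S_t]=(s-t)S_{s+t}+\delta_{s+t,0}\tfrac{s^3-s}{12}|J|.
\]
\end{lemma}

\begin{proof}
We have $[I_r,I_{r'}]=rl_r\delta_{r+r',0}$ and $l_r=l_{-r}=l_{r+1}$. The first formula follows by the Leibniz rule. It gives
\begin{align*}
[S_s,\no{I_rI_{t-r}}]&=-rI_{s+r}I_{t-r}-(t-r)I_rI_{s+t-r}\\
&=-r\,\no{I_{s+r}I_{t-r}}-(t-r)\,\no{I_rI_{s+t-r}}
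+\delta_{s+t,0}\,l_r\,r(s+r)(\mathbf 1_{r>0}-\mathbf 1_{s+r>0}).
\end{align*}
Divide by $2l_r$ and sum over $r\in R$. Each of the three sums is finite on any given vector. After replacing $r$ by $r-s$ in the first, the first two add up to $(s-t)(S_{s+t}-\delta_{s+t,0}h)$. The third occurs only for $t=-s$, where by antisymmetry we may assume $s\ge0$. It then equals
\[
\frac12\sum_{j\in J}\sum_{k=0}^{s-1}\bigl(k+\tfrac jp\bigr)\bigl(s-k-\tfrac jp\bigr)
=\frac{s^3-s}{12}|J|+2sh.\qedhere
\]
\end{proof}

Let $V$ be an irreducible Whittaker module of type $\vf$, with generator $v$. The vectors killed by $I_r$ for all large $r$ form a submodule, which contains $v$ by \eqref{eq:vanish}. So $V$ is smooth. For the same reason $F$ is smooth.

By Lemma~\ref{lem:sug}, the operators $L_n'=L_n-S_n$ on $V$ commute with $\h_J$, and hence with every $S_t$. Therefore $[L_s',L_t']=[L_s,L_t]-[S_s,S_t]$. The $I_n^i$ with $i\in J^c$ also commute with $\h_J$ and with every $S_t$. It follows that
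\[
L_n\mapsto L_n',\qquad C_0\mapsto C_0-|J|,\qquad I_n^i\mapsto I_n^i,\quad C_i\mapsto 0\quad(i\in J^c)
\]
defines an action of $\g_{J^c}$ on $V$ that commutes with $\h_J$. Let $W$ be the submodule generated by $v$ under this action. For $n\ge m$, only the terms with $0<r<n$ contribute to $S_nv$, by \eqref{eq:vanish}. So $L_n'v=\psi(L_n)v$, and $W$ is a quotient of the module induced from $\psi$.

Since the two actions commute, $\fb\cap\h_J$ acts on all of $W$ by $\vf$. Writing $1$ for the generator of $F$, we therefore have a well-defined map
\[
\mu:F\otimes W\to V,\qquad (u\cdot1)\otimes w\mapsto uw\qquad(u\in U(\h_J)).
\]
It intertwines the action of $\h_J$, and hence of the $S_n$, on the first factor. It also intertwines the new action of $\g_{J^c}$ on the second factor. As $L_n=S_n+L_n'$, it is a map of $\g$-modules. It is onto because its image contains $v$.

By the PBW theorem, $F$ is the polynomial ring in the $I_{-r}$ with $r>0$, and $I_r-\vf(I_r)$ acts on it as $rl_r\,\partial/\partial I_{-r}$. So $\ker\mu$ is stable under all partial derivatives in the first factor. If it were nonzero, it would contain some $1\otimes w$ with $w\ne0$. This is impossible, because $\mu(1\otimes w)=w$. Thus $V\cong F\otimes W$.

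Finally, a nonzero proper submodule $W'$ of $W$ would give a nonzero proper submodule $F\otimes W'$ of $V$. So $W$ is irreducible. \qed

\begin{thebibliography}{99}

\bibitem{CGLZZ} C. Cheng, W. Gao, S. Liu, K. Zhao and Y. Zhao, \emph{Quasi-Whittaker modules}, arXiv:2508.05917.

\bibitem{FL} B. L. Feigin and S. D. Lentner, \emph{Twisted vertex algebra modules for irregular connections: A case study}, arXiv:2411.16272.

\bibitem{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), no. 5, 243--255.

\bibitem{GMZ} D. Gao, Y. Ma and K. Zhao, \emph{Non-weight modules over the mirror Heisenberg-Virasoro algebra}, Sci. China Math. \textbf{65} (2022), 2243--2254.

\bibitem{GKO} P. Goddard, A. Kent and D. Olive, \emph{Virasoro algebras and coset space models}, Phys. Lett. B \textbf{152} (1985), 88--92.

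\bibitem{GX} H. Guo and C. Xu, \emph{Restricted modules for gap-$p$ Virasoro algebra and twisted modules for certain vertex algebras}, arXiv:2202.13342. Numbering refers to the arXiv version.

\bibitem{Ko} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem{LGZ} R. L\"u, X. Guo and K. Zhao, \emph{Irreducible modules over the Virasoro algebra}, Doc. Math. \textbf{16} (2011), 709--721.

\bibitem{Na} H. Nagoya, \emph{Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations}, J. Math. Phys. \textbf{56} (2015), 123505.

\bibitem{OW} M. Ondrus and E. Wiesner, \emph{Whittaker modules for the Virasoro algebra}, J. Algebra Appl. \textbf{8} (2009), 363--377.

\bibitem{XCT} C. Xu, F. Chen and S. Tan, \emph{Non-weight modules over gap-$p$ Virasoro algebras}, arXiv:2505.15273. Numbering refers to the arXiv version.

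\end{thebibliography}

\end{document}
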